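\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coexistence and exclusion for annihilating branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An annihilating branching random walk is a system of red and blue balls on $\Z^d$, in which each ball places offspring on the neighbouring sites and balls of different colours cancel in pairs. We start the system from finitely many balls and ask whether both colours can survive. For equal reproduction rates we show that they can, in every dimension, and that the limiting colouring is given by the sign of a random analytic function. For any unequal rates we show that, almost surely, one colour takes all but a vanishing fraction of the occupied region. For all but countably many ratios of the rates, the other colour becomes extinct. On a finite graph, one colour becomes extinct for every ratio.
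\end{abstract}

\section{Introduction}

A branching random walk on $\Z^d$ is a system of balls which independently place new balls on nearby sites. Its long term behaviour is classical. The occupied region grows linearly and has a deterministic convex shape. Inside this region, the number of balls at a site is asymptotic to its mean multiplied by the limit of an additive martingale \cite{Biggins}.

A model of competition is obtained by giving the balls two colours and letting balls of different colours annihilate on contact. On a finite connected graph this is the urn scheme of Ahlberg, Griffiths, Janson and Morris \cite{AGJM}, who proved that only one colour survives. Ahlberg and Fransson \cite{AF} studied more colours on a cycle. The process on $\Z^d$ was studied by Ahlberg, Griffiths and Janson \cite{AGJ}, who decided when it fixates if every site starts with one ball of a random colour.

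Less is known when there are finitely many balls at the start. The basic question, which goes back to \cite{AGJ}, is whether the two colours can coexist. The closest result is that of Ahlberg, Angel and Kolesnik \cite{AAK}, who established coexistence for annihilating branching Brownian motion on the line. The theorems just mentioned concern colours which reproduce at the same rate, in which case the mean evolution of the signed ball counts is linear. We know of no result on coexistence for unequal rates. The natural benchmark is the two-type Richardson model. There, H\"aggstr\"om and Pemantle proved coexistence for equal rates in the plane \cite{HP1}, and its absence for all but countably many ratios of the rates \cite{HP2}; see \cite{AEK} for a recent non-coexistence theorem.

In this paper we treat all dimensions and all rates. The main result is that both colours can occupy a positive fraction of the growing region if and only if the rates are equal. In the equal case we identify the limiting colouring. In the unequal case, either the slower colour dies out, or the faster colour is confined to a layer of sublinear width at the boundary of the region. We show that the faster colour cannot survive in this layer, except possibly for countably many ratios of the rates. We have not been able to remove this countable set.

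The key step is to exclude a permanent stalemate, such as a fast droplet of critical size surrounded by the slow colour. We use an idea from the work of Popov, Shcherbakov and Volkov \cite{PSV} on linear competition processes. They project their process on eigenvectors of the interaction matrix and follow the ratio of a positive projection and a signed one. The two projections are comparable while all components are alive, but they grow at different rates once noise has excited the faster one. This forces an extinction. In our model the signed quantity is the configuration itself, and the positive quantity is its response to an extra ball. The dynamics is not linear, but the ratio of the two obeys a maximum principle (Lemma~\ref{L-ratio}), which shows that they cannot stay comparable in a stalemate. Projections on the eigenvectors $e^{\theta\cdot x}$ then carry a local advantage to all directions (Lemma~\ref{L-takeover}).

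The equal-rate analysis rests on the linear representation from \cite{AGJM,AGJ} and on the martingales of \cite{Biggins}. The countability argument follows \cite{HP2}. Our way of using the noise (Proposition~\ref{P-threshold}) is in the spirit of the monotonicity arguments of Tarr\`es \cite{Tarres}.

Section~\ref{S-model} contains the model and the statements. Couplings and estimates for one colour are collected in Section~\ref{S-prelim}. The theorems are deduced in Section~\ref{S-proofs} from three lemmas, which are proved in Section~\ref{S-lemmas}. The appendix states what remains open.

\section{The model and the main results}\label{S-model}

Fix $d\ge1$. We write $x\sim y$ for neighbours in $\Z^d$, $(Ag)(x)=\sum_{y\sim x}g(y)$ for the adjacency operator, $\delta_x$ for the indicator of $x$, and $u^\pm=\max(\pm u,0)$. A \emph{configuration} is a finitely supported function $z:\Z^d\to\Z$. It has $z^+(x)$ red balls and $z^-(x)$ blue balls at the site $x$.

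\begin{definition}
Given $\lambda\ge1$, the \emph{annihilating branching random walk} is the continuous time Markov chain $Z_t$ on configurations with transitions
\[
z\to z+A\delta_x\ \text{ at rate }\lambda z^+(x),\qquad
z\to z-A\delta_x\ \text{ at rate }z^-(x),\qquad x\in\Z^d .
\]
We call these transitions red and blue \emph{rings} at $x$. A colour \emph{survives} if it is present at all times.
\end{definition}

\begin{remark}
The assumption $\lambda\ge1$ only names the faster colour. The chain does not explode, since the number of balls is dominated by a linear birth process. We always assume that $Z_0=z\ne0$. A ring at $x$ does not change $Z_t(x)$, so $Z_t\neq0$ for all $t$. Hence at least one colour survives, and there are jumps at arbitrarily large times.
\end{remark}

By a \emph{branching random walk} (BRW) we mean the ball counts of the one-colour process with rate $1$. Started from $\delta_0$, it has mean $m_t=e^{tA}\delta_0$. For $\theta\in\R^d$, the function $x\mapsto e^{\theta\cdot x}$ is an eigenvector of $A$ with eigenvalue $\Lambda(\theta)=2\sum_i\cosh\theta_i$. Let $v\mapsto\theta(v)$ be the inverse of the diffeomorphism $\nabla\Lambda$ of $\R^d$, and let
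\[
J(v)=\min_\theta\bigl(\Lambda(\theta)-\theta\cdot v\bigr)=\Lambda(\theta(v))-\theta(v)\cdot v .
\]
The function $J$ is smooth, even and strictly concave, and $J(0)=2d$. The set $S=\{J\ge0\}$ is compact and convex, with interior $S^\circ=\{J>0\}$. The set $\Theta=\theta(S^\circ)$ is open and connected. For $K\subset\R^d$, the notation $x\in tK$ refers to lattice points.

\begin{theorem}\label{T-equal}
Let $\lambda=1$. There is a random real analytic function $W$ on $\Theta$ such that, almost surely, for every compact $K\subset S^\circ$,
\begin{equation}\label{profile}
\lim_{t\to\infty}\ \max_{x\in tK}\Bigl|\frac{Z_t(x)}{m_t(x)}-W(\theta(x/t))\Bigr|=0 .
\end{equation}
For every $\theta\in\Theta$ we have $\P(W(\theta)=0)=0$. In particular, almost surely all sites fixate on the colour given by the sign of $W(0)$.

If $z$ has a red ball and a blue ball at non-adjacent sites, then with positive probability $W$ takes both signs, and so both colours survive.
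\end{theorem}

\begin{example}
Some condition on $z$ is needed. If $z$ consists of one red ball and one blue ball at adjacent sites, then the first ring eliminates a colour.
\end{example}

\begin{theorem}\label{T-unequal}
Let $\lambda>1$. Almost surely, one of the following holds.
\begin{itemize}
\item[(a)] Blue becomes extinct.
\item[(b)] For every compact $K\subset S^\circ$ we have
$\limsup_{t\to\infty}\max_{x\in tK}Z_t(x)/m_t(x)<0$. Moreover, for every $\eta\in(0,1)$ and all large $t$, all red balls lie in $(1+\eta)tS\setminus(1-\eta)tS$.
\end{itemize}
\end{theorem}

These two theorems give the following dichotomy.

\begin{corollary}
Suppose that $z$ has a red ball and a blue ball at non-adjacent sites. Let $V_t$ be the smaller of the number of red sites and the number of blue sites at time $t$. If $\lambda=1$, then $\P(\liminf t^{-d}V_t>0)>0$. If $\lambda>1$, then $t^{-d}V_t\to0$ almost surely.
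\end{corollary}

\begin{theorem}\label{T-countable}
There is a countable set of values of $\lambda$ outside which, for every $z$, almost surely only one colour survives.
\end{theorem}

Finally, the model can be defined on any finite graph, with $A$ its adjacency matrix. The next theorem extends the result of \cite{AGJM} to unequal rates.

\begin{theorem}\label{T-finite}
On a finite connected graph with at least two vertices, for every $\lambda>1$ and every $z$, almost surely only one colour survives.
\end{theorem}

\section{Preliminaries}\label{S-prelim}

Positive constants $c,C$ may change from line to line. They may depend on $d$, $\lambda$, $z$ and the compact sets under consideration. Integer parts of vectors are taken coordinatewise.

\subsection{The basic coupling}

Put
\[
f(u)=\lambda u^+-u^-=\max(u,\lambda u),\qquad f_0(u)=\lambda u .
\]
Take a Poisson process of unit intensity on $\Z^d\times\R\times[0,\infty)$, with natural filtration $(\F_t)$. For $F\in\{f,f_0\}$, the \emph{$F$-process} reacts to a point $(x,a,t)$ as follows. It adds $A\delta_x$ if $0<a\le F(Z_{t-}(x))$, and it subtracts $A\delta_x$ if $F(Z_{t-}(x))<a<0$. The $f$-process is our model. In the $f_0$-process both colours ring at rate $\lambda$.

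\begin{proposition}\label{P-coupling}
Let $Z$ be an $F$-process and $Z'$ an $F'$-process, where $F\le F'$ and $Z_s\le Z'_s$ for some fixed $s$. Then $Y=Z'-Z$ is non-decreasing after time $s$. Moreover, conditionally on $\F_s$:
\begin{itemize}
\item[(i)] if $F=F'=f$, then $Y$ dominates a BRW started from $Y_s$;
\item[(ii)] if $F=F'=f_0$, then $Y$ is a BRW started from $Y_s$ and run at speed $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
While $Y\ge0$, it jumps only at points with $F(Z_{t-}(x))<a\le F'(Z'_{t-}(x))$, and then by $+A\delta_x$. In case (ii) this interval has length $\lambda Y_{t-}(x)$. In case (i) its length is at least $Y_{t-}(x)$. We then define a BRW $Q\le Y$ by using only the initial subinterval of length $Q_{t-}(x)$.
\end{proof}

Two comparisons will be used throughout. First, let $-N$ be the $f$-process started from $-z^-$. Then $N$ is a BRW, and
\begin{equation}\label{envelope}
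Z_t+N_t\ \text{ is non-negative and non-decreasing in }t .
\end{equation}
Likewise, $Z$ is dominated by a BRW started from $z^+$ and run at speed $\lambda$.

Second, for an integer $n\geq 0$ let $Z^{[n]}$ be the $f_0$-process started from $Z_n$ at time $n$. Let $-B^{[n]}$ be the $f_0$-process started from $-Z_n^-$ at time $n$. Then
\begin{equation}\label{linear}
Z_t\ge Z^{[n]}_t=R^{[n]}_t-B^{[n]}_t\quad\text{for }t\ge n .
\end{equation}
Given $\F_n$, each of $R^{[n]}$ and $B^{[n]}$ is a BRW at speed $\lambda$, started from $Z_n^+$ and $Z_n^-$ respectively. The two are not independent. If $\lambda=1$, then \eqref{linear} is an equality; this is the representation used in \cite{AGJM,AGJ}.

\subsection{The mean profile}

\begin{proposition}\label{P-mean}
Let $K\subset\R^d$ be compact. Uniformly in $x\in tK$ as $t\to\infty$, with $\theta=\theta(x/t)$,
\begin{align}
&c\,t^{-d/2}e^{tJ(x/t)}\le m_t(x)\le C\,t^{-d/2}e^{tJ(x/t)},\label{m1}\\
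&m_{t+s}(x+y)=(1+o(1))\,e^{s\Lambda(\theta)-\theta\cdot y}\,m_t(x)\quad\text{for }|s|+|y|\le t^{1/4},\label{m2}\\
&m_t(w)\le C e^{\theta\cdot(x-w)}m_t(x)\quad\text{for all }w\in\Z^d.\label{m3}
\end{align}
Also, $m_t(x)\le e^{tJ(x/t)}$ for all $x$ and $t>0$.
\end{proposition}

\begin{proof}
The function $w\mapsto m_r(w)e^{\theta\cdot w-r\Lambda(\theta)}$ is the law at time $r$ of the continuous time random walk which makes each unit step $e$ at rate $e^{\theta\cdot e}$. This gives the last claim. The mean of this law is $r\nabla\Lambda(\theta)=rx/t$. The other claims follow from the local central limit theorem, which is uniform for $\theta$ in compact sets.
\end{proof}

\subsection{The eigenvector martingales}

For a BRW $Q$, the process
\[
W^Q_t(\theta)=e^{-t\Lambda(\theta)}\sum_xe^{\theta\cdot x}Q_t(x)
\]
is a martingale. The next proposition is standard, its parts (i) and (iii) being essentially in \cite{Biggins}. We prove it in the form we need. We use the von Bahr--Esseen inequality \cite{vBE}: $\E|\sum\xi_i|^p\le C\sum\E|\xi_i|^p$ for independent centred $\xi_i$ and $1\le p\le2$.

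\begin{proposition}\label{P-BRW}
Let $Q$ be a BRW with $Q_0\ne0$. Almost surely, the following hold.
\begin{itemize}
\item[(i)] Along integers $n$, the functions $W^Q_n$ converge locally uniformly on $\Theta$ to a strictly positive real analytic function $W^Q$. Furthermore, $\E W^Q(\theta)=W_0^Q(\theta)$, and $\E\sup_DW^Q<\infty$ for compact $D\subset\Theta$.
\item[(ii)] For every $\eta>0$, the support of $Q_t$ lies in $(1+\eta)tS$ for all large $t$.
\item[(iii)] The limit \eqref{profile} holds with $Q$ and $W^Q$ in place of $Z$ and $W$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to start from one ball.

(i) For $\theta\in\Theta$ we have $\theta\cdot\nabla\Lambda(\theta)<\Lambda(\theta)$. Hence $\Lambda(p\theta)<p\Lambda(\theta)$ for all $p>1$ close enough to $1$, locally uniformly in $\theta$. For complex $\zeta$ near $\theta$, conditioning on time $n$ gives
\begin{equation}\label{Lp}
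\E|W^Q_{n+1}(\zeta)-W^Q_n(\zeta)|^p\le Ce^{n(\Lambda(p\Re\zeta)-p\Re\Lambda(\zeta))}\le Ce^{-cn}.
\end{equation}
By Cauchy's formula, the suprema of these increments over a smaller complex neighbourhood have summable means. This proves everything in (i) except positivity.

Let $q$ be the probability that $W^Q$ has a zero in a given closed ball $D\subset\Theta$. Such a zero is also a zero of the limit associated with each ball present at time $n$. The number of these balls tends to infinity, so $q\in\{0,1\}$. If $D$ is a small ball about a given point, then $q<1$, because $W^Q$ is continuous and has mean $1$. Countably many such balls cover $\Theta$.

(ii) By concavity, $J(v)\le-c(1+|v|)$ outside $(1+\eta)S$. The expected number of balls outside $(1+\eta)nS$ at time $n$ is therefore exponentially small. Apply the Borel--Cantelli lemma, and note that $Q_t$ is non-decreasing.

(iii) By monotonicity of $Q_t$ and \eqref{m2}, it suffices to let $t\to\infty$ along $k^{-1}\mathbb N$ for each fixed $k$. Let $x\in tK$, $\theta=\theta(x/t)$ and $s=\lfloor t^{1/5}\rfloor$. Given $\F_s$, the variable $Q_t(x)$ is a sum of independent contributions from the balls present at time $s$. A ball at $y$ contributes at most $e^{(t-s)\Lambda(\theta)-\theta\cdot(x-y)}$ times a copy of $W^Q_{t-s}(\theta)$. By \eqref{Lp}, this copy is bounded in $L^p$ for some $p>1$ depending on $K$. Hence
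\[
\E\bigl|Q_t(x)-\E(Q_t(x)\mid\F_s)\bigr|^p\le Ce^{ptJ(x/t)}e^{s(\Lambda(p\theta)-p\Lambda(\theta))}\le Ct^{pd/2}e^{-cs}m_t(x)^p .
\]
By the Borel--Cantelli lemma, the difference on the left is $o(m_t(x))$ uniformly in $x\in tK$. Finally, (ii) and \eqref{m2} give
\[
\E(Q_t(x)\mid\F_s)=\sum_yQ_s(y)m_{t-s}(x-y)=(1+o(1))\,m_t(x)W^Q_s(\theta).\qedhere
\]
\end{proof}

We set $W^Q=0$ when $Q_0=0$. Let $W^{[n]}$ be the difference of the limits associated with $R^{[n]}$ and $B^{[n]}$, in their own time scale $\lambda(t-n)$. By \eqref{linear} and part (iii), almost surely, for every $n$ and every compact $K\subset S^\circ$,
\begin{equation}\label{lower}
\frac{Z_t(x)}{m_{\lambda(t-n)}(x)}\ge W^{[n]}\Bigl(\theta\Bigl(\frac{x}{\lambda t}\Bigr)\Bigr)-o(1)\quad\text{uniformly in }x\in\lambda tK .
\end{equation}

\subsection{Threshold events}

The following observation turns instability into an almost sure statement.

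\begin{proposition}\label{P-threshold}
Let $E$ be a measurable set of trajectories which is invariant under time shifts. Suppose that, for all non-zero configurations $z\le z'$ with $z\ne z'$, the coupled $f$-processes started from $z$ and $z'$ almost surely do not both belong to $E$. Then $\P(Z\in E)=0$ for every $z\neq0$.
\end{proposition}

\begin{proof}
Let $g(z)$ be the probability of $E$ for the process started from $z$. The states before and after a jump are distinct and comparable. So $g(Z_{t-})+g(Z_t)\le1$ at every jump time, and there are arbitrarily large jump times. On the other hand, $g(Z_t)=\P(Z\in E\mid\F_t)$ tends to $1$ almost surely on $\{Z\in E\}$, by L\'evy's zero--one law.
\end{proof}

\section{Proofs of theorems}\label{S-proofs}

\subsection{Proof of Theorem~\ref{T-equal}}

For $\lambda=1$ we have $Z=R^{[0]}-B^{[0]}$. Thus \eqref{profile} holds with $W=W^{[0]}$, by Proposition~\ref{P-BRW}.

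Fix $\theta\in\Theta$, and let $E$ be the set of trajectories on which $e^{-t\Lambda(\theta)}\sum_xe^{\theta\cdot x}Z_t(x)\to0$. This set is shift invariant, and it almost surely coincides with $\{W(\theta)=0\}$. For coupled processes started from distinct $z\le z'$, the difference $Y=Z'-Z$ is a non-zero BRW. Their limits therefore differ by $W^Y(\theta)>0$. Proposition~\ref{P-threshold} gives $\P(W(\theta)=0)=0$. Fixation follows from \eqref{profile}, since $\theta(0)=0$.

Now let $x$ be red and $y$ be blue in $z$, with $x\not\sim y$. Rings at $x$ and $y$ change neither of these two sites. So the chain reaches $z_n=z+nA(\delta_x-\delta_y)$ with positive probability, for every $n$. Start the process from $z_n$, and apply the law of large numbers to the limits of $R^{[0]}$ and $B^{[0]}$ separately. This gives
\[
W(\theta)/n\to\Lambda(\theta)\bigl(e^{\theta\cdot x}-e^{\theta\cdot y}\bigr)\quad\text{in probability as }n\to\infty .
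\]
For small $\eps>0$, the points $\theta=\pm\eps(x-y)$ lie in $\Theta$ and give limits of opposite signs. The Markov property completes the proof. \qed

\subsection{Proof of Theorem~\ref{T-unequal}}

We need three lemmas, proved in Section~\ref{S-lemmas}. In all of them $\lambda>1$. The first is deterministic.

\begin{lemma}\label{L-ratio}
Let $\theta\in\R^d$ and $\psi(y,s)=e^{s\Lambda(\theta)-\theta\cdot y}$. Let $u$ and $u'$ solve $\partial_su=Af(u)$ on $\Z^d\times\R$. Suppose that, for some $C,\eps>0$,
\[
|u|\le C\psi,\qquad |u'|\le C\psi,\qquad u'-u\ge\eps\psi .
\]
Then $u<0$ everywhere.
\end{lemma}

The other two say that red must stay comparable with blue, in size and in range, if blue is to survive.

\begin{lemma}\label{L-takeover}
Almost surely on the event that blue survives, for every compact $K\subset S^\circ$ we have $\limsup_{t\to\infty}\max_{x\in tK}Z_t(x)/m_t(x)<\infty$.
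\end{lemma}

\begin{lemma}\label{L-outer}
Let $\eta>0$. Almost surely, if there are red balls outside $(1+\eta)tS$ at arbitrarily large times $t$, then for some compact $K\subset S^\circ$ there are red balls in $tK$ at arbitrarily large times $t$.
\end{lemma}

Let $E$ be the set of trajectories on which blue survives and
\[
\limsup_{t\to\infty}\max_{x\in tK}Z_t(x)/m_t(x)\ge0\quad\text{for some compact }K\subset S^\circ .
\]
By \eqref{m2}, this set is shift invariant. In view of Lemma~\ref{L-outer}, it suffices to prove that $\P(Z\in E)=0$. We check the hypothesis of Proposition~\ref{P-threshold}.

Let $Z\le Z'$ be coupled processes with distinct initial states, and suppose that both belong to $E$. We apply \eqref{envelope} to $Z$, Lemma~\ref{L-takeover} to $Z'$, and Proposition~\ref{P-coupling}(i) to $Z'-Z$. Together with Proposition~\ref{P-BRW}, these show that for every compact $K\subset S^\circ$ there are random $C_0,\eps>0$ such that
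\begin{equation}\label{sandwich}
-C_0m_t\le Z_t\le Z'_t\le C_0m_t,\qquad Z'_t-Z_t\ge\eps m_t\qquad\text{on }tK,\text{ for all large }t .
\end{equation}

We next show that the noise is negligible on $tK$. Let $\rho_t(y)$ be the number of red rings minus the number of blue rings of $Z$ at $y$ up to time $t$, so that $Z_t=z+A\rho_t$. Consider the martingale
\[
M_t(y)=\int_0^t1_{\{|Z_{r-}(y)|\le rm_r(y)\}}\bigl(d\rho_r(y)-f(Z_r(y))\,dr\bigr).
\]
For $y\in nK$, its predictable variation over $[n,n+1]$ is at most $Cn\,m_n(y)$. By Doob's inequality and \eqref{m1},
\[
\P\Bigl(\sup_{n\le t\le n+1}|M_t(y)-M_n(y)|>m_n(y)/n\Bigr)\le\frac{Cn^3}{m_n(y)}\le Ce^{-cn}.
\]
Almost surely only finitely many of these events occur. By \eqref{sandwich}, the indicator in $M_t(y)$ equals $1$ on $rK$ for all large $r$. Since $K$ is arbitrary, for each fixed $L$ we obtain
\begin{equation}\label{fluid}
Z_{t+s}(x)-Z_t(x)=\int_t^{t+s}Af(Z_r)(x)\,dr+o(m_t(x)),
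\end{equation}
uniformly in $x\in tK$ and $|s|\le L$. The same holds for $Z'$.

Since $Z\in E$, there are $t_k\to\infty$ and sites $x_k$ such that $x_k/t_k\to v\in S^\circ$ and $\liminf_k Z_{t_k}(x_k)/m_{t_k}(x_k)\ge0$. Put
\[
u_k(y,s)=\frac{Z_{t_k+s}(x_k+y)}{m_{t_k}(x_k)},\qquad u'_k(y,s)=\frac{Z'_{t_k+s}(x_k+y)}{m_{t_k}(x_k)} .
\]
Use \eqref{sandwich} with $K$ a neighbourhood of $v$, together with \eqref{m2} and \eqref{fluid}. The functions $u_k$ and $u'_k$ are locally bounded and asymptotically equicontinuous, so they converge locally uniformly along a subsequence. As $f$ is continuous and positively homogeneous, the limits $u,u'$ solve $\partial_su=Af(u)$. They satisfy the bounds of Lemma~\ref{L-ratio} with $\theta=\theta(v)$. But $u(0,0)\ge0$, which contradicts that lemma. \qed

\subsection{Proof of Theorem~\ref{T-countable}}

Fix $z$. For the process with parameter $\lambda$, let $p(\lambda)$ be the probability that blue becomes extinct, and let $q(\lambda)$ be the probability that red survives. The probability of coexistence is $q(\lambda)-p(\lambda)$. We prove that
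\begin{equation}\label{HP}
q(\lambda)\le p(a\lambda)\quad\text{for all }\lambda\ge1,\ a>1 .
\end{equation}
Then the intervals $(p(\lambda),q(\lambda))$ are disjoint, and only countably many of them are non-empty. As there are countably many $z$, the theorem follows.

We use a different coupling. Let $\Pi^\pm_x$, $x\in\Z^d$, be independent unit rate Poisson processes. The model can be realised as $Z_t=z+A(\rho^+_t-\rho^-_t)$, where
\[
\rho_t^+(x)=\Pi_x^+\Bigl(\lambda\int_0^tZ_s^+(x)\,ds\Bigr),\qquad
\rho_t^-(x)=\Pi_x^-\Bigl(\int_0^tZ_s^-(x)\,ds\Bigr);
\]
see \cite[Chapter 6]{EK}. Build $\tilde Z$ and $\tilde\rho^\pm$ from the same $z$ and $\Pi^\pm_x$, with $a\lambda$ in place of $\lambda$. We claim that, for all $t$,
\begin{equation}\label{dilation}
\tilde\rho^+_t\ge\rho^+_{at},\qquad\tilde\rho_t^-\le\rho_t^- .
\end{equation}
Note that \eqref{dilation} at time $t$ implies
\begin{equation}\label{dilation2}
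\tilde Z_t\ge Z_s\quad\text{for all }s\in[t,at].
\end{equation}
Suppose that \eqref{dilation} holds for all $t<\tau$. Then, by \eqref{dilation2},
\[
a\lambda\int_0^\tau\tilde Z^+_t\,dt\ge a\lambda\int_0^\tau Z^+_{at}\,dt=\lambda\int_0^{a\tau}Z_t^+\,dt,\qquad
\int_0^\tau\tilde Z^-_t\,dt\le\int_0^\tau Z^-_t\,dt .
\]
Hence \eqref{dilation} holds at $\tau$. It also holds slightly beyond $\tau$, because the processes are right-continuous with finitely many jumps in bounded time. This proves the claim.

Suppose that red survives in $Z$. For each $t$, choose a site $x_t$ which is red in $Z_{at}$. By \eqref{dilation2}, it is red in both $\tilde Z_t$ and $\tilde Z_{at}$. Let $b=(1+a)/2$. If $x_t\notin btS$, then $\tilde Z_t$ has a red ball outside $btS$. Otherwise $\tilde Z_{at}$ has a red ball in $(b/a)\,atS$. Since $b/a<1<b$, alternative (b) of Theorem~\ref{T-unequal} fails for $\tilde Z$. So blue almost surely becomes extinct in $\tilde Z$, which gives \eqref{HP}. \qed

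\subsection{Proof of Theorem~\ref{T-finite}}

Let $\Lambda>0$ be the Perron--Frobenius eigenvalue of $A$, and let $\varphi>0$ be its unit eigenvector. By Athreya's theorem \cite{Athreya}, a non-zero BRW on the graph satisfies $e^{-\Lambda t}Q_t\to W^Q\varphi$ almost surely, where $W^Q>0$ and $\E W^Q=\varphi\cdot Q_0$. Propositions~\ref{P-coupling} and~\ref{P-threshold} hold unchanged. Put $m_t=e^{\Lambda t}\varphi$.

We first check the analogue of Lemma~\ref{L-takeover}. Suppose that $Z_t(x)/m_t(x)$ is unbounded above for some $x$. By \eqref{envelope}, it is unbounded along integer times $n$, while $Z_n^-=O(e^{\Lambda n})$. Given $\F_n$, the limit associated with $R^{[n]}$ exceeds $cZ_n^+(x)$ with probability at least $1/2$. The limit associated with $B^{[n]}$ has conditional mean $O(e^{\Lambda n})$. Hence $\limsup_n\P(W^{[n]}>0\mid\F_n)\ge1/2$. By \eqref{linear}, blue becomes extinct when $W^{[n]}>0$. By L\'evy's zero--one law, blue therefore becomes extinct almost surely on the event considered.

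Lemma~\ref{L-ratio} holds on the graph with $\psi(y,s)=e^{\Lambda s}\varphi(y)$. Its proof is the same, with translations in time only. We can now repeat the proof that $\P(Z\in E)=0$, with the whole vertex set in place of $tK$. It shows that if blue survives, then all vertices are eventually blue. \qed

\section{Proofs of lemmas}\label{S-lemmas}

\subsection{Proof of Lemma~\ref{L-ratio}}

Let $w=u'-u$ and $\varrho=\sup u/w$, so that $\varrho\le C/\eps$. Suppose that $\varrho\ge0$.

Choose points $(y_k,s_k)$ at which $u/w$ tends to $\varrho$. Translate both solutions by $(y_k,s_k)$ and divide them by $\psi(y_k,s_k)$. This preserves the equation and the three bounds, and the equation bounds the time derivatives. By the Arzel\`a--Ascoli theorem we may pass to a limit, and so assume that
\[
g:=\varrho w-u\ge0\quad\text{everywhere},\qquad g(0,0)=0 .
\]
Let $\kappa=\lambda$ where $u\ge0$, and $\kappa=1$ where $u<0$. Then $f(u)=\kappa u$ and $f(u')\ge\kappa u'$. Since $\varrho\ge0$,
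\[
\partial_sg=A\bigl[\varrho(f(u')-f(u))-f(u)\bigr]\ge A(\kappa g)\ge Ag\ge0 .
\]
Thus $g(0,\cdot)$ is non-decreasing, and it vanishes on $(-\infty,0]$. The inequality $\partial_sg\ge Ag$ then forces $g$ to vanish on $(-\infty,0]$ at the neighbours of the origin, and by induction at every site.

Consequently $u=\varrho w\ge0$ and $u'\ge\eps\psi$ for $s\le0$. There the equation for $u'$ reads $\partial_su'=\lambda Au'$. Iterating its integral form and using $A\psi=\Lambda(\theta)\psi$, we get for every $L>0$
\[
u'(\cdot,0)\ge e^{\lambda LA}u'(\cdot,-L)\ge\eps\,e^{(\lambda-1)L\Lambda(\theta)}\psi(\cdot,0).
\]
For large $L$ this contradicts $u'\le C\psi$. Hence $\varrho<0$. \qed

\subsection{Proof of Lemma~\ref{L-takeover}}

We first show that a large local excess of red grows exponentially along a ray. We then use the eigenvector martingales to spread the excess to all directions. By \eqref{envelope} we have $Z_{\lceil t\rceil}\ge Z_t-N_{\lceil t\rceil}$. So, by \eqref{m2} and Proposition~\ref{P-BRW}(iii), it suffices to consider integer times. Write $h_n(x)=Z_n(x)/m_n(x)$.

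\paragraph{Step 1: growth along a ray.}
Let $K'\subset S^\circ$ be a compact neighbourhood of $K$, and let $s$ be a positive integer. Call $(n,x,y)$ \emph{admissible} if $x\in nK'$ and $|y-x-sx/n|_\infty\le2$. For such a triple, put $v=x/n$ and $\theta=\theta(v)$. By \eqref{m2} and \eqref{m1}, for $s$ large and $n$ large in terms of $s$,
\[
\frac{m_{n+s}(y)}{m_n(x)}\le Ce^{sJ(v)},\qquad m_{\lambda s}(y-x)\ge cs^{-d/2}e^{\lambda sJ(v/\lambda)},
\]
with $c$ and $C$ independent of $s$. By concavity, $\lambda J(v/\lambda)\ge J(v)+2d(\lambda-1)$. We can therefore fix $s$ so that
\begin{equation}\label{gain}
m_n(x)\,m_{\lambda s}(y-x)\ge8m_{n+s}(y)
\end{equation}
for all admissible triples with $n$ large. Constants may now depend on $s$.

We estimate the two terms in \eqref{linear} at $(y,n+s)$. Given $\F_n$, the variable $R^{[n]}_{n+s}(y)$ stochastically dominates a sum of $Z_n^+(x)$ independent variables with mean $m_{\lambda s}(y-x)\ge c$ and bounded variance. By Chebyshev's inequality,
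\begin{equation}\label{red}
\P\Bigl(h_n(x)\ge1,\ R^{[n]}_{n+s}(y)<\tfrac12Z_n(x)m_{\lambda s}(y-x)\Bigr)\le C/m_n(x).
\end{equation}
Let $Q$ be a BRW started from $\delta_0$. Since $Z_n^-\le N_n$, the conditional variances of $B^{[n]}_{n+s}(y)$ and of $N_{n+\lambda s}(y)$, given $\F_n$, are both at most
\[
\sum_wN_n(w)\,\E\bigl[Q_{\lambda s}(y-w)^2\bigr].
\]
By \eqref{m3}, the mean of this sum is at most $Cm_n(x)\sum_we^{\theta\cdot w}\E[Q_{\lambda s}(w)^2]\le Cm_n(x)$. The conditional mean of $B^{[n]}_{n+s}(y)$ is at most that of $N_{n+\lambda s}(y)$. Two applications of Chebyshev's inequality now give
\begin{equation}\label{blue}
\P\bigl(B^{[n]}_{n+s}(y)>N_{n+\lambda s}(y)+2m_n(x)\bigr)\le C/m_n(x).
\end{equation}

The bounds \eqref{red} and \eqref{blue} are summable over admissible triples. Moreover, $N_{n+\lambda s}(y)+2m_n(x)\le C_1m_{n+s}(y)$ for large $n$, with a random $C_1\ge2$. By \eqref{gain}, almost surely, for all admissible triples with $n$ large,
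\[
h_n(x)\ge C_1\quad\Longrightarrow\quad h_{n+s}(y)\ge4h_n(x)-C_1\ge2h_n(x).
\]

Suppose now that $\max_{x\in nK}h_n(x)$ is unbounded above. Choose a large $n$ and $x\in nK$ with $h_n(x)\ge C_1$. Put $v=x/n$, and $x_r=\lfloor rv\rfloor$ for $r=n+ks$, $k\ge0$. The triples $(r,x_r,x_{r+s})$ are admissible, so $h_r(x_r)\ge2^k$. By \eqref{m1}, the point $\theta=\theta(v)\in\Theta$ then has the following property:
\begin{equation}\label{excess}
\begin{gathered}
\text{there are integers }r\to\infty\text{ and sites }x_r=O(r)\text{ such that}\\
\liminf\ r^{-1}\log\bigl(Z_r^+(x_r)e^{\theta\cdot x_r}\bigr)>\Lambda(\theta).
\end{gathered}
\end{equation}

\paragraph{Step 2: from one site to an eigenvector.}
Consider the random open set
\[
G=\{\theta\in\Theta:\ W^{[n]}(\theta)>0\text{ for some }n\}.
\]
We claim that, almost surely, every $\theta\in\Theta$ with property \eqref{excess} belongs to $G$.

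Let $D\subset\Theta$ be a closed ball with rational centre and radius. Let $H_r(D)\in\F_r$ be the event that, for some site $x$,
\[
Z_r^+(x)\min_{\theta'\in D}e^{\theta'\cdot x}>r\sum_yN_r(y)\max_{\theta'\in D}e^{\theta'\cdot y}.
\]
On this event fix such an $x$, and denote the left-hand side by $U$. For a BRW $Q$ started from $\delta_0$, choose $c>0$ with $\P(\inf_DW^Q\ge2c)\ge3/4$.

Given $\F_r$, with probability at least $1/2$, at least half of the red balls at $x$ have limits which are at least $2c$ on $D$. In that case the limit associated with $R^{[r]}$ is at least $cU$ on $D$. The supremum over $D$ of the limit associated with $B^{[r]}$ has conditional mean at most $CU/r$. Hence
\[
\P\bigl(W^{[r]}>0\text{ on }D\mid\F_r\bigr)\ge\tfrac12-C/r\quad\text{on }H_r(D).
\]
By L\'evy's zero--one law, $D\subset G$ almost surely on the event that $H_r(D)$ occurs infinitely often. This holds simultaneously for all such balls $D$.

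Now let $\theta$ satisfy \eqref{excess}. By Proposition~\ref{P-BRW}, $\sum_yN_r(y)e^{\theta\cdot y}=O(e^{r\Lambda(\theta)})$, and $N_r$ is supported within distance $O(r)$ of the origin. Replacing $\theta$ by a point of a ball $D\ni\theta$ changes this sum, and also $e^{\theta\cdot x_r}$, by a factor $e^{O(r\operatorname{diam}D)}$. So $H_r(D)$ occurs infinitely often if $D$ is small enough. The claim follows.

\paragraph{Step 3: all directions.}
Let $\theta\in G$ and $x_r=\lfloor\lambda r\nabla\Lambda(\theta)\rfloor$. By \eqref{lower} and \eqref{m1}, for every $\theta'\in\Theta$,
\[
\liminf_{r\to\infty}r^{-1}\log\bigl(Z_r^+(x_r)e^{\theta'\cdot x_r}\bigr)\ge\lambda\bigl(\Lambda(\theta)+(\theta'-\theta)\cdot\nabla\Lambda(\theta)\bigr).
\]
For fixed $\theta'$, the right-hand side tends to $\lambda\Lambda(\theta')>\Lambda(\theta')$ as $\theta\to\theta'$. By Step~2, every point of $\Theta$ in the closure of $G$ therefore lies in $G$. Since $\Theta$ is connected, $G$ is either empty or equal to $\Theta$.

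If $\max_{x\in nK}h_n(x)$ is unbounded above, then $G\ne\emptyset$ by Steps 1 and 2, and so $G=\Theta$. Take $1<b<\lambda$. The compact set $\theta((b/\lambda)S)$ is covered by finitely many closed balls in $\Theta$, on each of which some $W^{[n]}$ is positive. By \eqref{lower}, all sites of $btS$ are red for large $t$. By \eqref{envelope} and Proposition~\ref{P-BRW}(ii), all blue balls lie in $btS$ for large $t$. Hence blue becomes extinct. Finally, let $K$ run through a countable exhaustion of $S^\circ$. \qed

\subsection{Proof of Lemma~\ref{L-outer}}

Let $Y=Z+N$, which is non-decreasing by \eqref{envelope}. Fix a unit vector $e\in\Z^d$. In a BRW, each ring at $x$ or $x+e$ adds a ball to the other of these two sites. So, by Proposition~\ref{P-coupling}(i), if $Y_n(x)\ge1$, then $Y_{n+s}(x)+Y_{n+s}(x+e)$ dominates a rate $1$ Yule process at time $s$. The latter is geometric with mean $e^s$, so it is at most $e^{s/2}$ with probability at most $e^{-s/2}$. Take $s=\eta n/2$. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all $x\in2\lambda nS$,
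\begin{equation}\label{yule}
Y_n(x)\ge1\quad\Longrightarrow\quad Y_r(x)+Y_r(x+e)\ge e^{\eta n/4}\ \text{ for all }r\ge(1+\eta/2)n .
\end{equation}

Choose $a\in(1/2,1)$ so close to $1$ that $4\lambda J<\eta/8$ on the boundary of $aS$. Suppose that $t$ is large and that a site $x\notin(1+\eta)tS$ is red at time $t$. Put $n=\lceil t\rceil$. Then $Y_n(x)\ge1$. Also $x\in2\lambda nS$, because red is dominated by a BRW at speed $\lambda$.

Let $r$ be the time at which $x/r$ lies on the boundary of $aS$. Then $(1+\eta/2)n\le r\le4\lambda n$. By Propositions~\ref{P-mean} and~\ref{P-BRW}(iii),
\[
N_r(x)+N_r(x+e)=O\bigl(e^{rJ(x/r)}\bigr)=O\bigl(e^{\eta n/8}\bigr).
\]
Comparison with \eqref{yule} gives $Z_r(x)+Z_r(x+e)>0$. So one of these two sites is red at time $r$. Both lie in $rK$, where $K=\frac{1+a}{2}S$. \qed

\section{Appendix: a conjecture on the exceptional rates}

By Theorem~\ref{T-unequal}, coexistence for some $\lambda>1$ would require the red balls to stay for ever within distance $o(t)$ of the boundary of $tS$. Lemma~\ref{L-ratio} does not apply there, because the ball counts need not be comparable with $m_t$ and the noise need not be negligible. We expect that such survival does not occur.

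\begin{conjecture}
For every $d\ge1$, every $\lambda>1$ and every initial configuration, almost surely only one colour survives.
\end{conjecture}

\end{document}
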